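\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Definitions and Notation}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Seymour's theorem for cubic graphs with bridges,\\
and the shape of the bounded excess domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In an $(r,\alpha)$-flow every edge carries a value in $[1,r-1]$ and conservation may fail by at most $\alpha$ at each vertex. For $\alpha=0$, Seymour's theorem says that if any value of $r$ works then $r=6$ does. We show that no such bound on $r$ holds for positive excess, and that one is restored once $\alpha$ may grow by a factor $1+\delta$. If the smallest side of a bridge of a cubic graph has $s$ vertices, then $\alpha\ge 1/s$ is necessary. Our main result is that every connected cubic graph which is large compared with $s$ admits an $(O(1/\delta),(1+\delta)/s)$-flow, and that the order $1/\delta$ is best possible. With no assumption on the order of the graph, the optimal bound on the excess is $2/(s+1)$, attained with $r=14$. We also answer eight of Tarsi's ten questions on the set $bed(G)$ of pairs $(r,\alpha)$ admitted by $G$. That set need not be convex, it may have arbitrarily many sides, and for bridgeless graphs it is not determined by the circular flow number. We do not settle the $5$-flow Conjecture.
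\end{abstract}

\section{Introduction}
\subsection{Preliminaries}

Graphs may have parallel edges but no loops. Fix an orientation of $G=(V,E)$. The {\bf excess} of $f:E\to\mathbb R$ at a vertex is the total value leaving it minus the total value entering it.

\begin{definition}[Tarsi \cite{T}]
For $r\ge2$ and $\alpha\ge0$, an {\bf $(r,\alpha)$-flow} is a function $f:E\to\mathbb R$ such that $1\le|f(e)|\le r-1$ on every edge, and the excess at every vertex lies in $[-\alpha,\alpha]$.
\end{definition}

Reversing the edges of negative value gives the form used in \cite{T}, where all values are positive.

\begin{notation}\leavevmode
\begin{itemize}
\item $bed(G)$ is the set of pairs $(r,\alpha)$ for which $G$ admits an $(r,\alpha)$-flow. For an orientation $D$, $bed(D)$ is the set of pairs realized by flows which are positive in $D$.
\item $p\preceq q$ means that every cubic graph which admits a $p$-flow also admits a $q$-flow, and $span(p)=\{q: p\preceq q\}$.
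\item For $\alpha<1$, the {\bf trace} of $(r,\alpha)$ is $(r-2\alpha)/(1-\alpha)$.
\item The {\bf sides} of a bridge $e$ are the two components of $G-e$ which contain its ends. We write $s(G)$ for the least order of a side of a bridge, and $s(G)=\infty$ if $G$ is bridgeless.
\item A {\bf block} is a component of the graph obtained by deleting all bridges.
\item $\alpha_m(G)$ is the least $\alpha$ which occurs in $bed(G)$, and $\phi_c(G)$ is the circular flow number.
\item For $A\subseteq V$, $d(A)$ counts the edges with exactly one end in $A$. Given a $2$-coloring of $V$, $\Delta(A)$ is the absolute difference between the numbers of vertices of the two colors in $A$. The coloring is a {\bf bisection} if $\Delta(V)=0$.
\end{itemize}
\end{notation}

We use Seymour's theorem \cite{S}: every bridgeless graph has a flow $\psi$ with zero excess and $1\le|\psi|\le5$. We also use the following facts about cubic graphs, all from \cite{T}.

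\begin{enumerate}
\item[(F1)] For $0\le\alpha<3$, $G$ admits an $(r,\alpha)$-flow if and only if it has a bisection such that every $A\subseteq V$ satisfies $\Delta(A)\le d(A)$ and $2d(A)-(d(A)-\Delta(A))r\le 2\alpha|A|$.
\item[(F2)] $bed(G)$ is a closed polygonal domain and a finite union of the convex domains $bed(D)$. It contains $(2,1)$. In particular, $G$ has an orientation with all outdegrees $1$ or $2$.
\item[(F3)] Increasing $r$ or $\alpha$ preserves membership in $bed(G)$. So does increasing $\alpha$ while keeping the trace fixed.
\item[(F4)] A cubic graph with a flow of trace less than $4$ is bipartite. The Petersen graph has a $(5,0)$-flow, but no flow of trace less than $5$.
\end{enumerate}

\subsection{Earlier work and the present results}

Tarsi \cite{T}, building on work with Esperet and Mazzuoccolo \cite{EMT}, proved that every cubic graph admits a $(3\frac12,\frac12)$-flow. He also observed that the value on a bridge is, up to sign, the total excess of either side. Hence
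\begin{equation}\label{low}
\alpha_m(G)\ \ge\ 1/s(G).
\end{equation}
When $s(G)=\infty$, Seymour's theorem attains this bound with $r=6$, and Jafari \cite{J} has recently shown that some $r<6$ suffices for each such graph. Our main result, proved in Section \ref{mainsec}, nearly attains (\ref{low}) in the presence of bridges.

\begin{theorem}\label{main}
Let $0<\delta\le1$ and $0<\alpha\le1$. Let $G$ be a connected cubic graph on $n$ vertices with $\alpha\, s(G)\ge1$ and $\alpha n\ge18e^{30/\delta^2}$. Then $G$ admits a $(366/\delta,\,(1+\delta)\alpha)$-flow.
\end{theorem}

It follows that for each $\delta>0$ there is a constant $\rho(\delta)$ with $(r,\alpha)\preceq(\rho(\delta),(1+\delta)\alpha)$ for {\em every} $r$ and $\alpha$. This is the form which Seymour's theorem takes for bounded excess flows. Section \ref{shape} shows that $\rho(\delta)$ cannot be smaller than order $1/\delta$, and answers Questions 1--6, 8 and 9 from the last section of \cite{T}.

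The two central problems discussed in \cite{T} are Tutte's $5$-flow Conjecture \cite{Tu} and a strengthening of the Ban--Linial Conjecture \cite{BL}. We resolve neither of them.

\subsection{Two elementary lemmas}

Both lemmas use the standard device of adding a nowhere-zero flow, which changes no excess.

\begin{lemma}\label{tree}
Let $T$ be a spanning tree of a connected graph $G$. Let $g:E(T)\to[-L,L]$ have excess in $[-\beta,\beta]$ at every vertex, and satisfy $|g|\ge1$ on the bridges of $G$. Then $G$ admits a $(6L+6,\beta)$-flow.
\end{lemma}
\begin{proof}
Extend $g$ by zero. Let $\psi$ be given by Seymour's theorem on each block, and let it vanish on the bridges. Then $g+(L+1)\psi$ equals $g$ on the bridges, and its absolute value lies in $[1,6L+5]$ on all other edges.
\end{proof}

\begin{lemma}\label{absorb}
Let $B$ be a connected bridgeless graph on $N$ vertices, and suppose that an additional edge brings an amount $t$, $|t|\le2$, into a vertex $x$ of $B$. Then the edges of $B$ can be given values of absolute value in $[1,7]$ so that every vertex of $B$ has excess $-t/N$.
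\end{lemma}
\begin{proof}
By symmetry let $t\ge0$. Orient $B$ so that Seymour's flow is positive. This orientation is strongly connected. For each vertex $v$, add $t/N$ along a directed path from $x$ to $v$. No value decreases, and none increases by more than $2$.
\end{proof}

\section{The shape of $bed(G)$}\label{shape}

\subsection{A staircase}

\begin{notation}\leavevmode
\begin{itemize}
\item For odd $N\ge3$, an {\bf $N$-block} is a connected bridgeless cubic graph on $N-1$ vertices with one edge subdivided.
\item Take two complete binary trees of height $h$ and join their roots by a {\bf central} edge. Identify each leaf with the vertex of degree $2$ of its own $N$-block. The resulting cubic graph is $S_{h,N}$, and $s(S_{h,N})=N$.
\item A tree edge has {\bf level} $i$ if there are $2^i$ leaves below it. The central edge has level $h$.
\item $\lambda_j=2^j/(2^j-1)$ and $P_j=(2^j+3,\ \lambda_j/N)$.
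\end{itemize}
\end{notation}

When each $N$-block can absorb only slightly more than one unit, the values on the tree have to double at each level, until the accumulated freedom lets two of them nearly cancel. The next lemma makes this precise.

\begin{lemma}\label{stair}
Let $G=S_{h,N}$.
\begin{enumerate}
\item $G$ admits a $(2^h+8,1/N)$-flow, and $P_j\in bed(G)$ for every $j\ge3$.
\item Let $1\le j\le h$ and $N>2^{j+4}$. If $(r,\beta)\in bed(G)$ and $2^{j-1}(\beta N-1)\le\frac78$, then $r>2^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. For the first assertion, put $2^i$ on every edge of level $i$, directed upward in one tree and downward in the other, and apply Lemma \ref{absorb} to the $N$-blocks.

For the second assertion we again keep zero excess at the inner tree vertices. By Lemma \ref{absorb}, an edge of level $0$ can carry any amount in $[1,\lambda_j]$, in either direction. By adding, an edge of level $i\le j$ can carry any amount in $2^i[1,\lambda_j]$. The differences of two numbers in $2^j[1,\lambda_j]$ cover $[0,2^j(\lambda_j-1)]=[0,\lambda_j]$. So an edge of level $j+1$ can again carry any amount in $[1,\lambda_j]$, and the pattern repeats. The two trees offer the same amounts on the central edge. No value exceeds $2^j\lambda_j=2^j+\lambda_j\le2^j+2$.

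2. By (\ref{low}) and the hypothesis, $1\le\beta N<2$. Hence $2^j\beta<\frac18$. We show by induction that, for $i\le j$, every edge of level $i$ has absolute value between
\[
2^i-(2^i-1)\beta\qquad\mbox{and}\qquad 2^i\beta N+(2^i-1)\beta .
\]
This is clear for $i=0$. Let $i<j$ and consider two edges of level $i$ with a common upper end. If one carried flow upward and the other downward, the edge above them would have absolute value at most
\[
2^i(\beta N-1)+(2^{i+1}-1)\beta<\tfrac78+\tfrac18=1,
\]
which is impossible. So the two values add, up to an error of at most $\beta$, and the bounds follow for level $i+1$. At level $j$ we get $r-1>2^j-\frac18$.
\end{proof}

\begin{theorem}\label{nonconvex}
Let $h\ge4$, let $N>2^{h+4}$ be odd, and let $G=S_{h,N}$. Then:
\begin{enumerate}
\item $bed(G)$ is not convex, and no orientation $D$ has $bed(D)=bed(G)$.
\item $bed(G)$ has at least $(h-3)/2$ finite vertices.
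\item $bed(G)$ has a finite vertex of trace greater than $2^h$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $4\le j\le h$, and let $(r,\beta)$ be the midpoint of $P_{j-1}$ and $P_j$. Then $r=3\cdot2^{j-2}+3<2^j$, and
\[
2^{j-1}(\beta N-1)=\frac12\left(\frac{2^{j-1}}{2^{j-1}-1}+\frac{2^{j-1}}{2^j-1}\right)\le\frac12\left(\frac87+\frac8{15}\right)<\frac78 .
\]
By Lemma \ref{stair}, $P_{j-1}$ and $P_j$ belong to $bed(G)$ while their midpoint does not. Together with (F2) this proves 1.

It also shows that the left boundary of $bed(G)$ is not a single straight segment over the range $\lambda_j/N\le\alpha\le\lambda_{j-1}/N$. Each of these $h-3$ ranges therefore contains the height of a vertex. A given height lies in at most two ranges, which proves 2.

Finally, let $(r_m,\alpha_m)$ be the leftmost point of $bed(G)$ at height $\alpha_m(G)$. It is a vertex, and $\alpha_m\le\lambda_h/N$. Lemma \ref{stair} with $j=h$ gives $r_m>2^h$. The trace of a point is at least its first coordinate, so 3 follows.
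\end{proof}

Thus the answer is negative to Questions 4, 5 and 6 of \cite{T}, which ask for a dominant orientation, for convexity, and for a bound on the number of sides. It is positive to Question 9, which asks for a vertex of trace greater than $5$.

\subsection{Bridgeless graphs}

For a cubic graph $G$, let $G^{[N]}$ be obtained by replacing each edge with a chain in which $N+1$ single edges alternate with $N$ pairs of parallel edges.

\begin{lemma}\label{inflate}
$G^{[N]}$ admits a $(4,1/N)$-flow. If $G$ is bridgeless and $\phi_c(G)\ge4$, then $\phi_c(G^{[N]})=\phi_c(G)$.
\end{lemma}
\begin{proof}
Orient $G$ with all outdegrees $1$ or $2$, and direct the single edges of each chain accordingly. At each original vertex, one incident edge is directed differently from the other two. Give it the value $2$, and give the other two the value $1$. Along each chain let the values $x_0,\ldots,x_N$ of the single edges form an arithmetic progression. In the pair preceding the edge of value $x_i$, send $x_i+1$ forward and $1$ backward. All values lie in $[1,3]$, and each excess is $0$ or $x_i-x_{i-1}$.

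In a flow with zero excess, all single edges of a chain carry the same amount. So $\phi_c(G)\le\phi_c(G^{[N]})$. Conversely, let $r\ge4$. A parallel pair can transmit any $x\in[1,r-1]$, as $x/2+x/2$ if $x\ge2$ and as $(x+1)-1$ otherwise.
\end{proof}

\begin{theorem}\label{notphi}
For bridgeless cubic graphs, $\phi_c(G)$ does not determine $bed(G)$. Moreover, there is a graph with $\phi_c=4\frac12$ for which the segment from $(3\frac13,\frac13)$ to $(4\frac12,0)$ meets the interior of its domain.
\end{theorem}
\begin{proof}
Take a cubic graph $G$ with $\phi_c(G)=4\frac12$, which exists by \cite{LS}. Since $bed(G)$ is closed and misses $(4,0)$, it misses $(4,1/N)$ for some $N\ge8$. By Lemma \ref{inflate}, $G^{[N]}$ has the same circular flow number and admits that point. By (F3), the point $(4,\frac17)$ of the segment is interior to $bed(G^{[N]})$.
\end{proof}

This answers Questions 1, 2 and 3 in the negative. Question 8 asks whether every cubic graph has a strongest bounded excess flow, that is, a point $p$ with $bed(G)=span(p)$. For it we need one more family.

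\begin{lemma}\label{bridge}
For every $0<\alpha\le\frac13$, some cubic graph with a bridge admits a $(4-2\alpha,\alpha)$-flow.
\end{lemma}
\begin{proof}
Take two copies of a connected bipartite cubic graph with at least $1/\alpha$ vertices. Such a graph is bridgeless. Subdivide one edge in each copy and join the two new vertices. Color each copy properly, and give the new vertices different colors. This is a bisection with exactly one monochromatic edge of each color. Counting the ends of edges in a set $A$, and writing $d=d(A)$ and $\Delta=\Delta(A)$, we get $3\Delta\le d+2$. In particular $\Delta\le d$.

For $r=4-2\alpha$, the remaining condition of (F1) reads
\begin{equation}\label{cut}
2\Delta-d\ \le\ \alpha(|A|+\Delta-d).
\end{equation}
Over the components of $A$, the quantities $d$ and $|A|$ are additive and $\Delta$ is subadditive. So we may assume that $A$ is nonempty and connected. Then $|A|\ge d-2$, and the right side of (\ref{cut}) is at least $\alpha(\Delta-2)$.

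If $\Delta\ge2$, the left side is at most $2-\Delta$, and (\ref{cut}) holds. If $\Delta\le1$ and $d\ge2$, then $d\ge\Delta+2$, because $d\equiv\Delta\pmod2$. The left side is then at most $\Delta-2\le\alpha(\Delta-2)$. If $d=1$, then $A$ is a side of the bridge and (\ref{cut}) says $1\le\alpha|A|$, which holds. The case $d=0$ is trivial.
\end{proof}

\begin{theorem}\label{nospan}
Let $P$ be the Petersen graph and $G=P^{[4]}$. There is no point $p$ with $bed(G)=span(p)$.
\end{theorem}
\begin{proof}
By Lemma \ref{inflate}, $\phi_c(G)=5$ and $(4,\frac14)\in bed(G)$. Suppose that $bed(G)=span(p)$, where $p=(r,\alpha)$. Then $p\in bed(G)$.

If $\alpha=0$ then $r\ge5$, so $P$ admits $p$. Hence $P$ admits $(4,\frac14)$, whose trace is $\frac{14}3$. This contradicts (F4).

Let $\alpha>0$. As $G$ is not bipartite, either $\alpha\ge1$ or $p$ has trace at least $4$. In both cases (F2), (F3) and Lemma \ref{bridge} provide a graph with a bridge which admits $p$. That graph does not admit $(5,0)$, although $(5,0)\in bed(G)=span(p)$. This is again a contradiction.
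\end{proof}

\section{Large cubic graphs admit $(O(1/\delta),(1+\delta)/s)$-flows}\label{mainsec}

\subsection{Proof of Theorem \ref{main}}

Fix a spanning tree $T$ of $G$, and put $\lambda=1+\delta$ and $K=5/\delta$. We construct a function on $T$ to which Lemma \ref{tree} applies with $L=12K$.

\begin{notation}\leavevmode
\begin{itemize}
\item A {\bf branch} $R$ is a component of $T-e$, for some edge $e$ of $T$. The edge $e$ is its {\bf stem}, and the end of $e$ in $R$ is its {\bf top}.
\item Deleting the top of $R$ leaves at most two {\bf sub-branches}.
\item The {\bf mass} of $R$ is $m(R)=\alpha|V(R)|$. By hypothesis, $m(R)\ge1$ whenever the stem is a bridge of $G$.
\item $R$ {\bf delivers} $y$ if its edges and its stem can be given values so that the stem carries $y$ out of $R$, and the following three conditions hold. All values have absolute value at most $12K$. Those on bridges of $G$ have absolute value at least $1$. Every vertex of $R$ has excess in $[-\lambda\alpha,\lambda\alpha]$.
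\end{itemize}
\end{notation}

A branch which delivers $y$ also delivers $-y$. The first claim says that every branch delivers a whole interval of bounded values. We add as long as the sum stays small. When it does not, the two summands have gained enough freedom to be subtracted safely.

\begin{claim}\label{one}
For every branch $R$ there is a number $a(R)$, with $\min(1,m(R))\le a(R)\le K$, such that $R$ delivers every $y\in[a(R),\lambda a(R)]$.
\end{claim}
\begin{proof}
We use induction. Let $a_1\ge a_2$ be the numbers of the sub-branches. A missing sub-branch has number $0$ and delivers $0$. The lower bound on $a(R)$ takes care of the stem when it is a bridge.

Suppose that $a_1+a_2+\alpha\le K$, and let $a(R)$ be this sum. For $t\in[1,\lambda]$, let the sub-branches deliver $ta_1$ and $ta_2$, and give the top excess $t\alpha$. Then $R$ delivers $ta(R)$. Either $a_1\ge1$, or each $a_i$ is at least the mass of its sub-branch. In both cases $a(R)\ge\min(1,m(R))$.

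Otherwise $a_1>(K-1)/2\ge2/\delta$. Give the top zero excess, and let the sub-branches deliver amounts of opposite signs. Their sum can be any number in
\[
J=[a_1-\lambda a_2,\ \lambda a_1-a_2].
\]
Put $a(R)=\max(1,a_1-\lambda a_2)\le K$. We check that $\lambda a(R)\le\lambda a_1-a_2$. This is clear if $a(R)=a_1-\lambda a_2$. If $a(R)=1$, it follows from $\lambda a_1-a_2\ge\delta a_1\ge2\ge\lambda$. So $[a(R),\lambda a(R)]\subseteq J$.
\end{proof}

In a heavy branch these short intervals can be accumulated into a long one, so that all heavy branches deliver a common value.

\begin{claim}\label{two}
If $m(R)\ge3e^{30/\delta^2}$, then $R$ delivers $6K$.
\end{claim}
\begin{proof}
Starting from $R$, pass repeatedly to a sub-branch of largest mass, as long as that mass is at least $1$. This gives branches $R=R_k\supset\cdots\supset R_1\supset R_0$ with $1\le m(R_0)<3$.

For $i\ge1$, let $Q_i$ be the sub-branch of $R_i$ other than $R_{i-1}$. If there is none, put $a(Q_i)=m(Q_i)=0$. Let $c_i=a(Q_i)+\alpha\le K+1$. By Claim \ref{one}, $Q_i$ and the top of $R_i$ can together add any amount in $[c_i,\lambda c_i]$, or its negative, to what $R_{i-1}$ delivers.

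We first bound $\sum c_i$ from below. We have $m(R_i)=m(R_{i-1})+m(Q_i)+\alpha$ and $m(R_{i-1})\ge1$. If $m(Q_i)<1$, then $m(Q_i)+\alpha\le c_i$. If $m(Q_i)\ge1$, then $c_i\ge1+\alpha$, while $m(Q_i)\le m(R_{i-1})$. In both cases
\[
m(R_i)\le(1+c_i)\,m(R_{i-1}).
\]
Hence $m(R)<3\exp(\sum_i c_i)$, and so
\begin{equation}\label{sum}
\delta\sum_{i=1}^k c_i\ >\ 30/\delta=6K .
\end{equation}

Put $\ell_i=\min(6K,\ \delta(c_1+\cdots+c_i))$. We show by induction that $R_i$ delivers every number in some interval $[u_i,u_i+\ell_i]$ with $1\le u_i\le6K$. Take $u_0=a(R_0)$. For $i\ge1$ there are two cases.
\begin{itemize}
\item If $u_{i-1}\le4K$ we add, and put $u_i=u_{i-1}+c_i$. Then $1\le u_i\le5K+1\le6K$.
\item If $u_{i-1}>4K$ we subtract, and put $u_i=u_{i-1}-\lambda c_i$. Since $\lambda c_i\le2K+2\le3K$, again $1\le u_i\le6K$.
\end{itemize}
In both cases the amounts which reach the stem of $R_i$ fill an interval with left end $u_i$ and length $\ell_{i-1}+\delta c_i\ge\ell_i$. Its initial part of length $\ell_i$ lies in $[1,12K]$, so $R_i$ delivers all of that part.

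By (\ref{sum}), $\ell_k=6K$. Therefore $6K\in[u_k,u_k+\ell_k]$.
\end{proof}

\noindent{\bf Concluding the proof of Theorem \ref{main}.}
Choose a vertex $v$ such that each component of $T-v$ has at most $n/2$ vertices. There are at most three components, so the largest has at least $(n-1)/3\ge n/6$ vertices. Let $e$ be the edge of $T$ joining it to $v$. Both branches with stem $e$ have mass at least $\alpha n/6\ge3e^{30/\delta^2}$. By Claim \ref{two}, one delivers $6K$ and the other delivers $-6K$. The two assignments agree on $e$. Lemma \ref{tree} now gives a $(72K+6,\lambda\alpha)$-flow, and $72K+6\le366/\delta$. \hfill$\Box$

\medskip
Theorem \ref{main} cannot be improved beyond the constant factor in $r$, however large the graph is required to be.

\begin{theorem}\label{sharp}
Let $0<\delta\le\frac78$. For every sufficiently large odd $s$, there are arbitrarily large connected cubic graphs $G$ with $s(G)=s$ and $\alpha_m(G)=1/s$, in which every $(r,(1+\delta)/s)$-flow has $r>7/(8\delta)$.
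\end{theorem}
\begin{proof}
Choose $j\ge1$ with $2^{j-1}\delta\le\frac78<2^j\delta$. Apply Lemma \ref{stair} to $S_{h,s}$, where $s>2^{j+4}$ and $h\ge j$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{order}
Let $0<\delta\le1$ and $\rho(\delta)=108e^{30/\delta^2}+6$. Then for all $r\ge2$ and $\alpha\ge0$,
\[
(r,\alpha)\ \preceq\ (\rho(\delta),(1+\delta)\alpha).
\]
\end{corollary}
\begin{proof}
Let $G$ admit an $(r,\alpha)$-flow $f$. We may assume that $G$ is connected. By Seymour's theorem and (F2), we may also assume that $0<\alpha\le1$. By (\ref{low}), $\alpha s(G)\ge1$. Put $L=18e^{30/\delta^2}$.

If $\alpha n\ge L$, apply Theorem \ref{main}. Otherwise, let $g$ be the unique function on a spanning tree which has the same excess as $f$ at every vertex. It agrees with $f$ on the bridges, and $|g|\le\alpha n<L$. Now apply Lemma \ref{tree}.
\end{proof}

Taking $\alpha=1/s(G)$ in Theorem \ref{main}, we obtain:

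\begin{corollary}
For connected cubic graphs with a bridge, $\alpha_m(G)\,s(G)\to1$ as $n/s(G)\to\infty$.
\end{corollary}

A side of a bridge has at least three vertices. So for each $\varepsilon>0$, only finitely many connected cubic graphs have $\alpha_m>\frac13+\varepsilon$. In particular, the excess $\frac12$ in Tarsi's theorem is forced, for every $r$, by only finitely many connected graphs.

\subsection{Graphs of arbitrary order}

Without the assumption on $n$, the worst case can be determined exactly. For $s=3$ the extremal graph below is Tarsi's \cite{T}.

\begin{theorem}\label{small}
Let $s\ge3$ be odd. Every cubic graph $G$ with $s(G)\ge s$ admits a $(14,\frac2{s+1})$-flow. Some such graph admits no $(r,\alpha)$-flow with $\alpha<\frac2{s+1}$, for any $r$.
\end{theorem}
\begin{proof}
For the second statement, join a new vertex $x$ to three $s$-blocks. Two edges at $x$ carry flow in the same direction, both in or both out. So the third carries at least $2-\alpha$, and this must be at most $s\alpha$.

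For the first statement put $\alpha=2/(s+1)$, so that $s\alpha=2-\alpha\ge1$. We may assume that $G$ is connected and has a bridge. Give one bridge the value $1$, and treat the blocks in order of their distance from it.

Consider a block $B$ incident with bridges $e_0,\ldots,e_k$, where $k\ge1$ and $e_i$ has its end $x_i$ in $B$. The $x_i$ need not be distinct. Write $t_i$ for the amount entering $B$ through $e_i$. Only $t_0$ has been fixed so far, and by symmetry $t_0\in\{1,2\}$. We extend the flow with zero excess on $B$, with all $t_i\in\{\pm1,\pm2\}$, and with $|t_i|=1$ for $0<i<k$.

Let $|t_k|=1$ if $t_0+k$ is even, and $|t_k|=2$ otherwise. The set $O$ of indices with $|t_i|=1$ then has even size. Pair the indices of $O$ so that the paths joining the corresponding vertices in a spanning tree of $B$ have least total length. These paths are edge-disjoint. Send one unit along each of them, in a direction consistent with $t_0$ if $0\in O$. This gives $\theta:E(B)\to\{0,\pm1\}$ and fixes the signs of the $t_i$ for $i\in O$.

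Orient $B$ so that Seymour's flow $\psi$ is positive. Then $2\psi+\theta$ takes values in $[1,11]$, and the orientation is strongly connected. Unless $O=\{0,\ldots,k\}$, send two more units along a directed path, chosen as follows.
\begin{itemize}
\item If $0,k\notin O$, go from $x_0$ to $x_k$.
\item If only $0\notin O$, go from $x_0$ to some $x_i$ with $t_i=1$. This changes $t_i$ to $-1$.
\item If only $k\notin O$, go to $x_k$ from some $x_i$ with $t_i=-1$. Here $i\ne0$, and $t_i$ changes to $1$.
\end{itemize}
All values on $B$ now lie in $[1,13]$.

It remains to treat the blocks incident with a single bridge. If that bridge carries $2$, lower its value to $2-\alpha$. This creates an excess $\pm\alpha$ at its other end. It happens at most once in each block $B$ above, since only $e_k$ can be such a bridge. Each remaining block has at least $s$ vertices and receives or emits at most $2-\alpha=s\alpha$. Lemma \ref{absorb} completes the flow.
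\end{proof}

\section{Open problems and concluding remarks}

The extremal graph of Theorem \ref{small} with $s=5$ can be taken simple, and it requires $\alpha\ge\frac13$. So the conjecture of \cite{T} that every simple cubic graph admits a $(4\frac14,\frac14)$-flow fails as stated.

Questions 7 and 10 of \cite{T} are not treated here. Our results suggest three further ones.

\begin{enumerate}
\item What is the least possible $\rho(\delta)$ in Corollary \ref{order}? Theorem \ref{sharp} gives a lower bound of order $1/\delta$. Our exponential upper bound comes only from the graphs which are too small for Theorem \ref{main}.
\item How far can $14$ be lowered in Theorem \ref{small}? Bridgeless graphs satisfy the hypothesis for every $s$. Since $bed(G)$ is closed, replacing $14$ by $5$ for all $s$ would prove the $5$-flow Conjecture.
\item The graphs of Theorem \ref{nonconvex} have many bridges. Is $bed(G)$ convex whenever $G$ is bridgeless?
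\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BL} A. Ban and N. Linial, \emph{Internal partitions of regular graphs}, J. Graph Theory {\bf 83} (2016), 5--18.

\bibitem{EMT} L. Esperet, G. Mazzuoccolo and M. Tarsi, \emph{Flows and bisections in cubic graphs}, J. Graph Theory {\bf 86} (2017), 149--158.

\bibitem{J} A. Jafari, \emph{The Modular Nash--Williams Theorem}, arXiv:2610.07034 (2026).

\bibitem{LS} R. Lukot'ka and M. \v{S}koviera, \emph{Snarks with given real flow numbers}, J. Graph Theory {\bf 68} (2011), 189--201.

\bibitem{S} P. D. Seymour, \emph{Nowhere-zero 6-flows}, J. Combin. Theory Ser. B {\bf 30} (1981), 130--135.

\bibitem{T} M. Tarsi, \emph{Bounded-excess flows in cubic graphs}, arXiv:1807.04196 (2018).

\bibitem{Tu} W. T. Tutte, \emph{A contribution to the theory of chromatic polynomials}, Canad. J. Math. {\bf 6} (1954), 80--91.

\end{thebibliography}
\end{document}
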